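\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Div}{div}

\title{On complements of weak $\bQ$-Fano threefolds}
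\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The anti-canonical system of a weak $\bQ$-Fano $3$-fold may be empty, and when it is not, all of its members may fail to be log canonical. We prove that every weak $\bQ$-Fano $3$-fold $X$ with canonical singularities has an $n$-complement for some $n\leq 52$. That is, some $G\in|-nK_X|$ makes $(X,\frac1nG)$ log canonical. If $|-K_X|\neq\emptyset$, then one can take $n\leq 24$. We also exhibit a terminal $\bQ$-Fano $3$-fold which requires $n\geq 4$.
\end{abstract}

\maketitle

\section{\bf Introduction}

All varieties are defined over $\bC$, and our terminology for singularities of pairs is that of \cite{KM}.

A {\it canonical} (resp.\ {\it terminal}) {\it weak $\bQ$-Fano $3$-fold} is a normal projective $3$-fold $X$ with canonical (resp.\ terminal) singularities and with $-K_X$ nef and big. The word ``weak'' is dropped when $-K_X$ is ample.

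The explicit study of the systems $|-mK_X|$ has concentrated on two questions: when they are non-empty, and when they define birational maps. Here are the published answers.

\begin{thm}[{\cite[Theorem 1.1]{CC}}]\label{CC thm}
Every canonical weak $\bQ$-Fano $3$-fold satisfies $|-6K_X|\neq\emptyset$.
\end{thm}

\begin{thm}[\cite{CJ20,JZ}]
Let $X$ be a canonical weak $\bQ$-Fano $3$-fold. Then $|-mK_X|$ defines a birational map for $m\geq 59$. On a suitable terminal weak $\bQ$-Fano model of $X$, the same holds for $m\geq 52$.
\end{thm}

For classification one also needs the members of $|-mK_X|$ to have mild singularities. If $X$ is Gorenstein, a general member of $|-K_X|$ is a K3 surface with Du Val singularities \cite{Reid83}. This fails in general, and Shokurov's complements \cite{Sho} are the standard substitute. An {\it $n$-complement} of $X$ is a divisor $\frac1nG$, with $G\in|-nK_X|$, such that $(X,\frac1nG)$ is log canonical (lc).

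\begin{prob}\label{problem}
Determine the least integer $c$ such that every canonical weak $\bQ$-Fano $3$-fold has an $n$-complement with $n\leq c$.
\end{prob}

The next example, verified in Subsection \ref{sec example}, gives $c\geq 4$. It also shows that non-vanishing alone does not produce complements.

\begin{example}\label{example}
Let $x,y,z,t,w$ be the coordinates of $\bP(1,4,5,6,15)$. Let $X_{30}$ be defined by a general linear combination of
$$w^2,\quad t^5,\quad y^6t,\quad y^5z^2,\quad xyz^5,\quad x^{30}.$$
Then $X_{30}$ is a terminal $\bQ$-Fano $3$-fold with $h^0(-K)=1$, and it has no $n$-complement for $n\leq 3$.
\end{example}

The finiteness of $c$ follows from the boundedness theorem of \cite{KMMT}, and Birkar \cite{Bir} proved that complements of Fano varieties are bounded in every dimension. An explicit bound for $c$ can be obtained from effective base point freeness \cite{Kol}, but it is a multiple of the Gorenstein index, for which the known bound is $840$ \cite[Proposition 2.4]{CJ16}. Birkar and Liu \cite{BL} gave an explicit, extremely large bound for all klt Fano $3$-folds outside a bounded family.

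Our main result is a bound of the same size as those known for birationality.

\begin{thm}\label{main}
Every canonical weak $\bQ$-Fano $3$-fold $X$ has an $n$-complement with $n\leq 52$. Moreover,
\begin{enumerate}
\item if $|-K_X|\neq\emptyset$, then one can take $n\leq 24$;
\item if $|-2K_X|\neq\emptyset$, then one can take $n\leq 48$.
\end{enumerate}
\end{thm}

No assumption is made on the Picard number or on $\bQ$-factoriality. The bound passes to the outputs of the minimal model program, such as the $K$-Mori fiber spaces and the terms of the Fano--Mori triples of \cite{CJ20}.

\begin{cor}\label{cor}
Let $X'$ be a terminalization of a canonical weak $\bQ$-Fano $3$-fold, and let $X'\dashrightarrow Y$ be a birational contraction onto a normal projective variety. Then $Y$ has an $n$-complement with $n\leq 52$.
\end{cor}

Theorem \ref{main} comes from the following estimate. Its point is that the local indices enter through their sum and not through their least common multiple.

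\begin{thm}\label{main2}
Let $X$ be a terminal weak $\bQ$-Fano $3$-fold, and let $d$ be a positive integer with $|-dK_X|\neq\emptyset$. Let $\cE$ be a non-empty finite set of positive integers such that, at each point of $X$, the Cartier index of $dK_X$ divides some element of $\cE$. Then $X$ has an $n$-complement, where either $n\leq 6$, or $n=dk$ with
$$1\leq k\leq 1+\sum_{e\in\cE}(e-1).$$
\end{thm}

\begin{remark}
This does not settle Problem \ref{problem}: we obtain only $4\leq c\leq 52$, and we do not expect the upper bound to be optimal. Nor do we improve the birationality bounds quoted above.
\end{remark}

The proof has two steps. Suppose that $X$ has no $n$-complement with $n\leq 6$. First we show that a {\it single} subvariety $Z$ controls all multiples $m$ of $d$: an $m$-complement exists as soon as $Z$ is not in the base locus of $|-mK_X|$. Then we find a small such $m$ by averaging the Hilbert function of $Z$ with positive weights which cancel all of its periodic terms.

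The first step relies on the theorem of Figueroa, Filipazzi, Moraga and Peng \cite{FFMP}, and it adapts the argument for the uniqueness of the exceptional divisor of an exceptional singularity (see \cite{Sho,MP}). Lifting sections from a minimal lc center is the method of Kawamata \cite{Kaw}, applied to Fano varieties by Ambro \cite{Amb}. The numerical input is taken from \cite{KMMT,CC}.

Section \ref{sec pre} collects known results. The two steps are carried out in Sections \ref{sec place} and \ref{sec nonvan}. The theorems and the example are proved in Section \ref{sec proof}.

\section*{\bf Notation}

\begin{center}
\begin{tabular}{ll}
\hline
$P_{-m}$ & $h^0(X,\OO_X(-mK_X))$\\
$r_p$ & the Cartier index of $K_X$ at the point $p$\\
$B_X=\{(b_i,r_i)\}$ & the Reid basket of $X$\\
$a(F)$ & the log discrepancy of a prime divisor $F$ over $X$\\
$\ord_FD$ & the coefficient of $F$ in the pullback of $D$\\
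$\Bs|-mK_X|$ & the intersection of all members of $|-mK_X|$\\
$E(D)$ & see Lemma \ref{unique}\\
$h(m)$ & see Lemma \ref{lift}\\
\hline
\end{tabular}
\end{center}

\section{\bf Preliminaries}\label{sec pre}

\subsection{Crepant models}\label{sec crepant}

Let $f\colon X'\to X$ be a projective birational morphism of canonical weak $\bQ$-Fano $3$-folds with $K_{X'}=f^*K_X$. Pullback identifies $|-nK_X|$ with $|-nK_{X'}|$, and $(X,\frac1nG)$ is lc if and only if $(X',\frac1nf^*G)$ is lc. So the existence of an $n$-complement is unchanged if $X$ is replaced by a $\bQ$-factorial terminalization, or by its anti-canonical model $\overline X$. The latter is a canonical $\bQ$-Fano $3$-fold.

\subsection{Coregularity}

Let $(V,B)$ be a projective lc pair with $K_V+B\sim_\bQ0$. Its {\it coregularity} is the smallest dimension of an lc center on a dlt pair crepant birational to it, and is $\dim V$ if the pair is klt. It does not depend on the chosen dlt pair.

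\begin{thm}[\cite{FFMP}]\label{FFMP}
Let $V$ be a klt Fano variety. If some lc pair $(V,B)$ with $K_V+B\sim_\bQ0$ has coregularity at most $1$, then $V$ has an $n$-complement with $n\leq 6$.
\end{thm}

\subsection{Reid baskets}

A terminal $3$-fold has isolated singularities. Each local index $r_p>1$ occurs among the numbers $r_i$ of its Reid basket \cite{YPG}.

\begin{prop}\label{facts}
Let $X$ be a terminal weak $\bQ$-Fano $3$-fold.
\begin{enumerate}
\item One has $\sum_i(r_i-1/r_i)\leq 24$ {\rm(\cite{KMMT} and \cite[10.3]{YPG})}.
\item If $P_{-2}=0$, then $B_X$ is one of the $23$ baskets of \cite[Theorem 3.5]{CC}. For each of them there is a row of Table \ref{table} such that $P_{-d}>0$ and all the $r_i$ lie in the indicated set.
\end{enumerate}
\end{prop}

The last two columns of the table will be used in Section \ref{sec proof}.

\begin{table}[ht]
\caption{}\label{table}
\begin{tabular}{cllc}
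\hline
$d$ & set containing the $r_i$ & $\cE$ & $d\big(1+\sum_{e\in\cE}(e-1)\big)$\\
\hline
5 & $\{2,3,4,5\}$ & $\{3,4\}$ & 30\\
4 & $\{2,3,4,5,10\}$ & $\{3,5\}$ & 28\\
4 & $\{2,3,4,7\}$ & $\{3,7\}$ & 36\\
4 & $\{2,3,11\}$ & $\{3,11\}$ & 52\\
3 & $\{2,3,4,5,8\}$ & $\{5,8\}$ & 36\\
3 & $\{2,3,5,7\}$ & $\{2,5,7\}$ & 36\\
3 & $\{2,3,9\}$ & $\{2,3\}$ & 12\\
3 & $\{2,3,10\}$ & $\{10\}$ & 30\\
3 & $\{2,3,11\}$ & $\{2,11\}$ & 36\\
3 & $\{2,3,13\}$ & $\{2,13\}$ & 42\\
3 & $\{2,3,14\}$ & $\{14\}$ & 42\\
\hline
\end{tabular}
\end{table}

\section{\bf A single obstruction to complements}\label{sec place}

In this section and the next we work under the following hypothesis.

\begin{assum}\label{assum}
The variety $X$ is a $\bQ$-factorial terminal weak $\bQ$-Fano $3$-fold which has no $n$-complement with $n\leq 6$.
\end{assum}

\begin{lem}\label{unique}
Let $D\sim_\bQ-K_X$ be an effective $\bQ$-divisor with $\lambda=\lct(X;D)<1$. Then exactly one prime divisor $E$ over $X$ satisfies $a(E)=\lambda\ord_ED$. We denote it by $E(D)$.
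\end{lem}

\begin{proof}
Let $f\colon(Y,\Delta)\to(X,\lambda D)$ be a $\bQ$-factorial dlt modification. The divisor
$$-(K_Y+\Delta)\sim_\bQ(1-\lambda)f^*(-K_X)$$
is nef and big. By the Koll\'ar--Shokurov connectedness theorem, $\rounddown{\Delta}$ is connected.

Suppose that $\rounddown\Delta$ is reducible. Two of its components then meet, so $(Y,\Delta)$ has an lc center of dimension $1$. Choose $\ell\geq2$ such that $-\ell K_X$ is Cartier and base point free, and let $H\in|-\ell K_X|$ be general. The pair
$$\Big(Y,\ \Delta+\frac{1-\lambda}{\ell}f^*H\Big)$$
is dlt, and its log canonical divisor is $\bQ$-linearly trivial. Its push-forward to $\overline X$ is therefore an lc pair of coregularity at most $1$. By Theorem \ref{FFMP} and Subsection \ref{sec crepant}, this contradicts Assumption \ref{assum}.

Thus $\rounddown\Delta$ is prime. So $(Y,\Delta)$ is plt, and $\rounddown\Delta$ is its only divisor of log discrepancy zero.
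\end{proof}

In general $E(D)$ may depend on $D$. The next lemma gives a condition under which it does not.

\begin{lem}\label{constant}
Let $D_0,D_1\sim_\bQ-K_X$ be effective $\bQ$-divisors. Suppose that some prime divisor $F$ over $X$ satisfies $\ord_FD_0>a(F)$ and $\ord_FD_1>a(F)$. Then $E(D_0)=E(D_1)$.
\end{lem}

\begin{proof}
Put $D_t=(1-t)D_0+tD_1$ for $t\in[0,1]$. Since $\ord_FD_t>a(F)$, we have $\lct(X;D_t)<1$.

Take a log resolution of $(X,D_0+D_1)$. Let $F_1,\dots,F_s$ be its exceptional prime divisors together with the components of the strict transform of $D_0+D_1$. Then
$$\frac1{\lct(X;D_t)}=\max_{1\leq i\leq s}\frac{\ord_{F_i}D_t}{a(F_i)}.$$
The functions on the right are affine in $t$, with rational coefficients. If the maximum were attained by different indices at $t=0$ and $t=1$, then two indices would attain it simultaneously at some rational $t\in[0,1]$. This is excluded by Lemma \ref{unique}.
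\end{proof}

\begin{prop}\label{criterion}
Let $G\in|-dK_X|$, and suppose that $(X,D)$ is not lc, where $D=\frac1dG$. Let $Z$ be the center of $E(D)$ on $X$. If $m$ is a positive multiple of $d$ and $Z\not\subset\Bs|-mK_X|$, then $X$ has an $m$-complement.
\end{prop}

\begin{proof}
Write $m=dk$. Choose a resolution $\pi\colon W\to X$ with the following properties. There are a base point free linear system $\Lambda$ (possibly trivial) and an effective $\bQ$-divisor $R$ on $W$ such that the pullbacks of the members of $|-mK_X|$ are exactly the divisors $M+R$ with $M\in\Lambda$. Moreover, the union of $R$ and the exceptional locus has simple normal crossing support.

Let $G'\in|-mK_X|$ be general, and write $\pi^*G'=M+R$. Then $Z\not\subset G'$. The divisor $M$ is smooth and transversal to $R$ and to the exceptional locus.

Put $D'=\frac1mG'$, and suppose that $(X,D')$ is not lc. The coefficient of $M$ in $\pi^*D'$ is $1/m\leq1$. Hence some prime divisor $F$ on $W$ satisfies
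$$\ord_FD'=\frac1m\ord_FR>a(F).$$
Since $kG\in|-mK_X|$, we have $\pi^*(kG)\geq R$, and so $\ord_FD>a(F)$ as well. Lemma \ref{constant} gives $E(D')=E(D)$. In particular $\ord_{E(D)}G'>0$, which means that $Z\subset G'$. This is a contradiction.
\end{proof}

\section{\bf Non-vanishing along the center}\label{sec nonvan}

We keep Assumption \ref{assum}. Fix an effective $\bQ$-divisor $D\sim_\bQ-K_X$ with $\lambda=\lct(X;D)<1$. Let $E=E(D)$, and let $Z$ be its center on $X$. Since $Z$ is the only lc center of $(X,\lambda D)$, it is normal by \cite[Theorem 1.6]{Kaw}.

Fix a Weil divisor $A\sim-K_X$. If $\dim Z>0$, then $X$ is smooth at the generic point of $Z$, and we choose $A$ so that its support does not contain $Z$.

For $m\geq0$, let $\cJ_m\subset\OO_X(mA)$ be the subsheaf consisting of $0$ and of the local sections $f$ with
$$\ord_E(\Div f+mA)>0.$$
These are the sections whose divisor contains $Z$. Put $\cQ_m=\OO_X(mA)/\cJ_m$.

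\begin{lem}\label{lift}
For $m\geq0$, set $h(m)=\chi(X,\cQ_m)$. Then $h(m)\geq0$ and $h(0)=1$. If $m>0$ and $h(m)>0$, then $Z\not\subset\Bs|-mK_X|$.
\end{lem}

\begin{proof}
Let $\pi\colon W\to X$ be a log resolution of $(X,D)$ on which $E$ appears, and choose $K_W$ with $\pi_*K_W=-A$. We claim that
\begin{equation}\label{multiplier}
\cJ_m=\pi_*\OO_W\big(K_W+\roundup{\pi^*((m+1)A-\lambda D)}\big).
\end{equation}
A non-zero rational function $f$ is a section of the right-hand side over an open set $U$ if and only if
\begin{equation}\label{condition}
\ord_F(\Div f+mA)+a(F)-\lambda\ord_FD>0
\end{equation}
for every prime divisor $F$ on $\pi^{-1}(U)$. For non-exceptional $F$ we have $a(F)=1$, so \eqref{condition} forces the integral divisor $\Div f+mA$ to be effective on $U$. Once this divisor is effective, \eqref{condition} holds for all $F\neq E$ by Lemma \ref{unique}. For $F=E$ it is the condition defining $\cJ_m$. This proves \eqref{multiplier}.

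The divisor $(m+1)A-\lambda D\sim_\bQ(m+1-\lambda)A$ is nef and big for all $m\geq0$. The absolute and relative Kawamata--Viehweg vanishing theorems give $H^i(X,\cJ_m)=0$ for $i>0$. Likewise $H^i(X,\OO_X(mA))=0$ for $i>0$. Therefore
$$h(m)=h^0(X,\OO_X(mA))-h^0(X,\cJ_m),$$
and all three assertions follow.
\end{proof}

Because the singularities of $X$ are isolated, different points contribute independently to $h(m)$.

\begin{lem}\label{RR}
There are rational numbers $\alpha,\beta\geq0$, a finite set of points $\Sigma\subset Z$, and functions $\gamma_p$ for $p\in\Sigma$, such that $\gamma_p(m+r_p)=\gamma_p(m)$ and
$$h(m)=\alpha m^2+\beta m+\sum_{p\in\Sigma}\gamma_p(m)\qquad\text{for all }m\geq0.$$
\end{lem}

\begin{proof}
Near a point $p$, a local equation of $r_pA$ induces isomorphisms $\cQ_{m+r_p}\cong\cQ_m$. This proves the lemma when $Z$ is a point, with $\alpha=\beta=0$.

Now let $\dim Z>0$. Let $\Sigma\subset Z$ be a non-empty finite set containing every point of $Z$ at which $X$ or $Z$ is singular. Let $\nu\colon Z'\to Z$ be the minimal resolution, which is the identity if $Z$ is a curve. The $\bQ$-divisor $L=\nu^*(A|_Z)$ is nef. It is integral outside $\nu^{-1}(\Sigma)$, and $r_pL$ is integral near $\nu^{-1}(p)$.

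A local section $f$ of $\OO_X(mA)$ is regular at the generic point of $Z$, and $f|_Z=0$ precisely when $f$ lies in $\cJ_m$. If $f|_Z\neq0$, then $\Div(f|_{Z'})+mL\geq0$. So restriction defines an injection
$$\iota_m\colon\cQ_m\to\nu_*\OO_{Z'}(\rounddown{mL}),$$
which is an isomorphism outside $\Sigma$. Consequently
\begin{equation}\label{compare}
h(m)=\chi(Z',\rounddown{mL})-\sum_{p\in\Sigma}\epsilon_p(m),
\end{equation}
where
$$\epsilon_p(m)=\operatorname{length}(\operatorname{coker}\iota_m)_p-\operatorname{length}\big(R^1\nu_*\OO_{Z'}(\rounddown{mL})\big)_p.$$
A local equation of $r_pA$ identifies the sheaves and maps involved for $m$ and for $m+r_p$. Hence $\epsilon_p(m+r_p)=\epsilon_p(m)$.

Write $mL-\rounddown{mL}=\sum_{p\in\Sigma}\Theta_p(m)$, with $\Theta_p(m)$ supported on $\nu^{-1}(p)$. Then $\Theta_p(m+r_p)=\Theta_p(m)$.
\medskip

{\bf Case 1.} $\dim Z=1$.

The Riemann--Roch formula reads
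$$\chi(Z',\rounddown{mL})=m\deg L+\chi(\OO_{Z'})-\sum_p\deg\Theta_p(m).$$
We take $\alpha=0$ and $\beta=\deg L\geq0$.
\medskip

{\bf Case 2.} $\dim Z=2$.

The divisors $\Theta_p(m)$ are $\nu$-exceptional and have pairwise disjoint supports. So they are orthogonal to $L$ and to each other, and
$$\chi(Z',\rounddown{mL})=\frac{L^2}2m^2-\frac{K_{Z'}\cdot L}2m+\chi(\OO_{Z'})+\frac12\sum_p\Theta_p(m)\cdot\big(\Theta_p(m)+K_{Z'}\big).$$
We take $\alpha=\frac12L^2\geq0$ and $\beta=-\frac12K_{Z'}\cdot L$. The pair $(X,\lambda D)$ is plt with $\rounddown{\lambda D}=Z$. By adjunction there is an effective $\bQ$-divisor $\Delta_Z$ with
$$K_Z+\Delta_Z\sim_\bQ-(1-\lambda)A|_Z.$$
Since $A$ is nef,
$$2\beta=-K_Z\cdot A|_Z=\Delta_Z\cdot A|_Z+(1-\lambda)(A|_Z)^2\geq0.$$

In both cases the lemma follows from \eqref{compare}, after adding the constant $\chi(\OO_{Z'})$ to one of the periodic terms.
\end{proof}

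\begin{prop}\label{nonvanishing}
Let $d$ be a positive integer. Let $\cE$ be a non-empty finite set of positive integers such that each $r_p/\gcd(r_p,d)$ divides some element of $\cE$. Put $N=\sum_{e\in\cE}(e-1)$. Then $Z\not\subset\Bs|-dkK_X|$ for some $k$ with $1\leq k\leq N+1$.
\end{prop}

\begin{proof}
Write
$$\prod_{e\in\cE}(1+T+\dots+T^{e-1})=\sum_{j=0}^N\phi_jT^j,$$
so that $\phi_0=1$ and $\phi_j>0$ for all $j$. For an integer $i\geq0$, set
$$S(i)=\sum_{j=0}^N\phi_j\,h\big(d(i+j)\big).$$

The sequence $k\mapsto\gamma_p(dk)$ has a period $e\in\cE$, so the sum of $e$ consecutive terms does not depend on the starting point. As $1+T+\dots+T^{e-1}$ divides $\sum_j\phi_jT^j$, the number $\sum_j\phi_j\gamma_p(d(i+j))$ does not depend on $i$. Lemma \ref{RR} therefore gives
$$S(1)-S(0)=\sum_{j=0}^N\phi_j\big(\alpha d^2(2j+1)+\beta d\big)\geq0.$$
By Lemma \ref{lift}, $S(0)\geq\phi_0h(0)=1$. Hence $S(1)>0$, so $h(dk)>0$ for some $1\leq k\leq N+1$. The last assertion of Lemma \ref{lift} finishes the proof.
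\end{proof}

\section{\bf Proof of the main theorems}\label{sec proof}

\subsection{Proof of Theorem \ref{main2}}

Let $X'\to X$ be a small $\bQ$-factorialization. The Cartier index of $dK_{X'}$ at a point divides that of $dK_X$ at its image. So, by Subsection \ref{sec crepant}, we may assume that $X$ is $\bQ$-factorial. We may also assume that $X$ has no $n$-complement with $n\leq6$, which is Assumption \ref{assum}.

Pick $G\in|-dK_X|$ and put $D=\frac1dG$. If $(X,D)$ is lc, then $D$ is a $d$-complement.

Otherwise, let $Z$ be the center of $E(D)$. The Cartier index of $dK_X$ at $p$ is $r_p/\gcd(r_p,d)$. So Proposition \ref{nonvanishing} provides an integer $k$ with
$$1\leq k\leq1+\sum_{e\in\cE}(e-1)\qquad\text{and}\qquad Z\not\subset\Bs|-dkK_X|.$$
By Proposition \ref{criterion}, $X$ has a $dk$-complement.\qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

By Subsection \ref{sec crepant} we may assume that $X$ is terminal.
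\medskip

{\bf Case 1.} $P_{-1}>0$ or $P_{-2}>0$.

Let $\cE$ be the set of values taken by $r_p$ for $p\in X$. If $B_X$ is empty, then $\cE=\{1\}$. If not, Proposition \ref{facts}(1) gives
$$\sum_{e\in\cE}(e-1)\leq\sum_i(r_i-1)<\sum_i\Big(r_i-\frac1{r_i}\Big)\leq24.$$
In either case $1+\sum_{e\in\cE}(e-1)\leq24$. Theorem \ref{main2} with $d=1$ proves (1), and with $d=2$ it proves (2).
\medskip

{\bf Case 2.} $P_{-1}=P_{-2}=0$.

Take the row of Table \ref{table} provided by Proposition \ref{facts}(2). For every $r$ in its second column, $r/\gcd(r,d)$ divides an element of the set $\cE$ in its third column. So Theorem \ref{main2} bounds $n$ by the entry in the last column, which is at most $52$.
\medskip

This proves Theorem \ref{main}.

For Corollary \ref{cor}, let $B$ be an $n$-complement of $X'$ with $n\leq52$, and let $B_Y$ be its push-forward to $Y$. Then $nB_Y\in|-nK_Y|$. Both $K_{X'}+B$ and $K_Y+B_Y$ are $\bQ$-linearly trivial, so their pullbacks to a common resolution agree by the negativity lemma. Hence $(Y,B_Y)$ is lc.\qed

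\subsection{Verification of Example \ref{example}}\label{sec example}

Write $X=X_{30}$, and let $P_y,P_z$ be the coordinate points of $y$ and $z$. The common zero set in $\mathbb A^5$ of the six monomials is the union of the $y$-axis and the $z$-axis. By Bertini's theorem and the presence of $y^6t$, the hypersurface $X$ is quasi-smooth away from $P_z$. Its singular points other than $P_z$ are:
\begin{itemize}
\item the point $P_y$, of type $\frac14(1,1,3)$;
\item the points of $X$ on the line $x=z=w=0$ with $yt\neq0$, of type $\frac12(1,1,1)$;
\item the point of $X$ on the line $x=y=z=0$, of type $\frac13(1,1,2)$.
\end{itemize}
All of these are terminal.

Suppressing non-zero coefficients, the germ of $X$ at $P_z$ is
$$\{xy+w^2+t^5+y^5+y^6t+x^{30}=0\}\big/\mu_5,$$
where $\mu_5$ acts on $(x,y,t,w)$ with weights $(1,4,1,0)$. By the equivariant splitting lemma, it is analytically isomorphic to $\{xy+w^2+t^5=0\}/\mu_5$. This is a terminal point of type $cA/5$ (see \cite[Section 6]{YPG}).

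So $X$ is terminal and well formed, and $-K_X=\OO_X(1)$. For $m\leq3$, the only member of $|-mK_X|$ is $mS$, where $S=\{x=0\}$. On the index one cover at $P_z$, the preimage of $S$ is the isolated singularity
$$w^2+t^5+y^5+y^6t=0.$$
For the weights $(5,2,2)$ on $(w,t,y)$, this equation has order $10>5+2+2$. Hence the singularity is not lc, and by adjunction $(X,S)$ is not lc. Therefore $X$ has no $n$-complement with $n\leq3$.\qed

\end{document}
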